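\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\OK}{{\mathcal O}_K}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}

\newenvironment{ProofOf}[1]{\par\noindent{\em Proof of #1.}}%
                        {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{thm}[Proposition]{Theorem}
\newtheorem{lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title[Minimisation via determinants]%
{Minimisation via determinants \\ in arithmetic invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


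\begin{abstract}
  Fisher and Radi\v{c}evi\'{c} proved that a soluble bidegree
  $(2,2)$-form, $3 \times 3 \times 3$ cube or $2 \times 2 \times 2
  \times 2$ hypercube has an integral model whose discriminant is as
  small as the Jacobian and its marked points allow. We give a short
  proof, valid in all characteristics, that treats the three cases in
  the same way. It also determines the minimal discriminant in the
  insoluble case, in terms of that of a binary quartic or ternary
  cubic.
\end{abstract}

\maketitle

\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction}

A curve of genus one can be presented by equations in many ways. {\em
  Minimisation} asks for a presentation with integral coefficients
whose discriminant has the least possible valuation. For generalised
binary quartics and ternary cubics, Cremona, Fisher and Stoll
\cite{CFS}, building on \cite{BSD}, showed that if the curve has a
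rational point then one can reach the minimal discriminant of its
Jacobian $E$.

Bidegree $(2,2)$-forms, $3 \times 3 \times 3$ cubes and $2 \times 2
\times 2 \times 2$ hypercubes, studied by Bhargava and Ho \cite{BH},
are models that also determine marked points on $E$. The denominators
of these points give a lower bound for the discriminant, and the {\em
  level} of an integral model measures the excess over this bound.
Fisher and Radi\v{c}evi\'{c} \cite[Theorem~5.1]{FR} proved that if the
curve has a rational point then the level can be brought down to zero.
They handle $(2,2)$-forms and cubes by passing back and forth between
the two, comparing invariants by generic calculations. For hypercubes
they rely on the case analysis behind two of their minimisation
algorithms \cite[Theorems~2.3 and~4.2]{FR}. In this article we prove
their theorem, in the same generality, by one argument that can be
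checked by hand.

Each of the three models can be written as a matrix whose determinant
is a simpler model.
\begin{center}
\smallskip
\begin{tabular}{l|l|l}
model & matrix & determinant \\ \hline
$(2,2)$-form & $wI + N(x)$, size $2$ & generalised binary quartic \\
cube & $M(x)$, size $3$ & ternary cubic \\
hypercube & $M(x,y)$, size $2$ & $(2,2)$-form
\end{tabular}
\smallskip
\end{center}
We minimise the determinant first, and then clear denominators in the
matrix. As long as this leaves a surplus power of the uniformiser in
the determinant, the matrix is singular over the residue field. Unique
factorisation then leaves two possibilities. Either rescaling rows and
columns lowers the surplus, or the reduction has one special shape. In
the special case a marked point reduces to a smooth point of a
cuspidal cubic, and so the level is already zero.

The plan of starting from the quartic or cubic is not new. It is
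raised, and set aside, in the introduction to \cite{FR}. Over $\Q$,
Bhargava and Ho \cite[Section~4]{BH2} construct integral
representatives for locally soluble models, with the invariants
controlled up to bounded factors; as we recall it, their argument also
goes through the covariant quartics and cubics. The special shapes
occur in \cite[Remarks~2.4, 3.4 and~4.5]{FR}, as examples of minimal
models whose quartics or cubics are not minimal. Our point is that
they are the only obstructions, and that they force level zero in
every characteristic. Two ingredients are known results, which we
prove again so that the whole argument is on view:
Lemma~\ref{lem:sing} is a case of the classification of spaces of
matrices of low rank \cite{At, EH}, and Proposition~\ref{prop:23},
together with its proof, is due to \cite{CFS}. From \cite{FR} we take
only the set-up needed to state the theorem, namely the formulae for
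the Jacobian and marked points by which the level is defined.

Throughout, $K$ is a field with a normalised discrete valuation $v$,
valuation ring $\OK$, uniformiser $\pi$ and residue field $k$. The
characteristics are arbitrary, $K$ need not be complete, and $k$ need
not be perfect. A bar denotes reduction mod $\pi$. A model of any kind
is {\em integral} if its coefficients lie in $\OK$, and {\em
  non-singular} if its discriminant is non-zero.

We recall the two simpler models from \cite[Section~2]{CFS}. A {\em
  generalised binary quartic} is a polynomial
\[ \phi(x;w) = w^2 + p(x) w + q(x), \]
where $p$ and $q$ are forms of degrees $2$ and $4$ in $x=(x_1,x_2)$.
The models {\em $K$-equivalent} to it are the $\mu^2 \phi(xA; \mu^{-1}
w + r(x))$, with $\mu \in K^\times$, $A \in \GL_2(K)$ and $r$ a binary
quadratic form. Its invariants are $c_4 = I$ and $c_6 = J/2$, where
$I$ and $J$ are the classical invariants of the binary quartic $p^2 -
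4q$. The models $K$-equivalent to a ternary cubic $\phi$ are the $\mu
\phi(xA)$, with $\mu \in K^\times$ and $A \in \GL_3(K)$. In both cases
$c_4$, $c_6$ and $\Delta = (c_4^3 - c_6^2)/1728$ are polynomials over
$\Z$ in the coefficients, scaled to take their usual values on
Weierstrass equations. A non-singular model $\phi$ defines a smooth
curve $\CC_\phi$ of genus one.

Sections~\ref{sec:22}, \ref{sec:cubes} and~\ref{sec:hyper} carry out
the argument above for the three types of model. Rational points enter
only in Section~\ref{sec:minthm}, where the minimisation theorem is
deduced.

\section{Bidegree (2,2)-forms}
\label{sec:22}

We write a {\em $(2,2)$-form} as
\[ F = F_1(x) y_1^2 + F_2(x) y_1 y_2 + F_3(x) y_2^2, \qquad
   F_j = a_{1j} x_1^2 + a_{2j} x_1 x_2 + a_{3j} x_2^2. \]
The forms {\em $K$-equivalent} to $F$ are the $\mu F(xA;yB)$, with
$\mu \in K^\times$ and $A,B \in \GL_2(K)$. The invariants $c_4$, $c_6$
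and $\Delta$ of $F$ are those of the generalised binary quartic
\[ \phi_F = w^2 + F_2 w + F_1 F_3. \]
A non-singular form $F$ defines a smooth genus one curve $\CC_F
\subset \PP^1 \times \PP^1$, which is identified with $\CC_{\phi_F}$
by putting $w = F_1 y_1/y_2$.

The level is defined in \cite[Section~2]{FR} by means of a Weierstrass
equation
\[ W_F : \quad Y^2 + a_1 XY + a_3 Y = X^3 + a_2 X^2 + a_4 X + a_6 \]
and a point $P = (\xi,\eta)$ on it. Here
\begin{align*}
  \xi &= a_{11} a_{33} + a_{13} a_{31}, \qquad
  \eta = a_{11} a_{22} a_{33}, \qquad a_1 = -a_{22}, \\
  a_2 &= -(a_{11} a_{33}+ a_{12} a_{32} + a_{13} a_{31} + a_{21} a_{23}), \\
  a_3 &= a_{12} a_{23} a_{31} + a_{13} a_{21} a_{32}
         - a_{11} a_{23} a_{32} - a_{12} a_{21} a_{33},
\end{align*}
and $a_4, a_6 \in \Z[a_{ij}]$ are the polynomials for which $W_F$ has
invariants $c_4(F)$ and $c_6(F)$. For non-singular $F$, the equation
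$W_F$ defines the Jacobian $E$ of $\CC_F$, and the pair $(E,P)$
depends only on the $K$-equivalence class of $F$.

Let $X',Y'$ be the co-ordinates on a minimal Weierstrass equation for
$E$, and let $\Delta_E$ be its discriminant. Let $\kappa(P)$ be the
least integer $\kappa \ge 0$ for which $\pi^{2\kappa} X'(P)$ is
integral; then $\pi^{3\kappa} Y'(P)$ is integral too. The {\em level}
$\ell(F)$ of a non-singular integral form is given by
\begin{equation}
\label{eqn:level}
v(\Delta(F)) = v(\Delta_E) + 12 \kappa(P) + 12 \ell(F).
\end{equation}

\begin{lemma}
\label{lem:level}
Let $W$ be an integral Weierstrass equation for an elliptic curve $E$,
and $P$ a point on $W$ with integral co-ordinates. Write $v(\Delta(W))
= v(\Delta_E) + 12 \kappa(P) + 12 \ell$. Then $\ell$ is a non-negative
integer, and $\ell = 0$ if $P$ reduces to a smooth point of
$\overline{W}$.
\end{lemma}

\begin{proof}
  By \cite[Chapter VII, Proposition~1.3(d)]{Sil}, the co-ordinates on
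  $W$ are $X = u^2 X' + r$ and $Y = u^3 Y' + u^2 s X' + t$ with
  $u,r,s,t \in \OK$. So $\ell = v(u) - \kappa(P)$, which is
  non-negative because $u^2 X'(P)$ is integral. If $\ell > 0$ then $P
  \equiv (r,t) \pmod{\pi}$, and $W$ reduces to
  \[ (Y - t - s(X-r))^2 = (X-r)^3, \]
  which is singular at this point.
\end{proof}

The next theorem transfers minimisation from $\phi_F$ to $F$.

\begin{thm}
\label{thm:22}
Let $F$ be a non-singular $(2,2)$-form, and let $\phi$ be an integral
generalised binary quartic $K$-equivalent to $\phi_F$. Then $F$ is
$K$-equivalent to an integral form that has level $0$ or has
discriminant $\Delta(\phi)$.
\end{thm}

We need two lemmas, both of which will be used again.

\begin{lemma}
\label{lem:rank1}
Let $M$ be a matrix of rank $1$ whose entries are forms over $k$ of
the same degree. Then $M = \alpha \beta^T$, where each of $\alpha$ and
$\beta$ is a column of forms of equal degree, and the entries of
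$\alpha$ are coprime.
\end{lemma}

\begin{proof}
  Let $\alpha$ be a non-zero column of $M$ divided by the greatest
  common divisor of its entries. Each column of $M$ is $\alpha$ times
  a rational function. By unique factorisation this function is a
  polynomial, and so a form.
\end{proof}

\begin{lemma}
\label{lem:square}
Let $F$ be a non-singular integral $(2,2)$-form with $\overline{F} = c
f^2$, where $c \in k^\times$ and $f$ is a non-degenerate bilinear
form. Then $F$ has level $0$.
\end{lemma}

\begin{proof}
  After an equivalence over $\OK$ we have $F \equiv (x_1 y_1 + x_2
  y_2)^2 \pmod{\pi}$. We evaluate the formulae above, over $\Z$, at
  $(x_1 y_1 + x_2 y_2)^2$. They give $(a_1,a_2,a_3) = (-2,-1,0)$ and
  $(\xi,\eta) = (1,2)$. Since $F_2^2 - 4F_1F_3 = 0$ we have $c_4 = c_6
  = 0$, and hence $a_4 = a_6 = 0$. So $W_F$ reduces to $(Y-X)^2 =
  X^3$, and $P$ reduces to the smooth point $(1,2)$. Now apply
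  Lemma~\ref{lem:level}.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:22}}
  To a $2 \times 2$ matrix $N = (n_{ij})$ of binary quadratic forms in
  $x$ we attach
  \begin{align*}
    F_N &= \det(y,Ny) = n_{21} y_1^2 + (n_{22} - n_{11}) y_1 y_2
           - n_{12} y_2^2, \\
    \phi_N &= \det(wI + N) = w^2 + (\tr N) w + \det N,
  \end{align*}
  where $y$ is the column $(y_1,y_2)^T$. These have the same
  discriminant, since both take their invariants from the binary
  quartic $(\tr N)^2 - 4 \det N$. The $K$-equivalence class of $F_N$
  is unchanged if we conjugate $N$ by an element of $\GL_2(K)$, or
  replace it by $\mu(N(xA) + r(x) I)$. The latter operation replaces
  $\phi_N$ by $\mu^2 \phi_N(xA; \mu^{-1} w + r(x))$.

  The matrix $\left( \begin{smallmatrix} 0 & -F_3 \\ F_1 & F_2
    \end{smallmatrix} \right)$ gives $F$ and $\phi_F$. We can
  therefore choose $N$ with $F_N$ equivalent to $F$ and $\phi_N = \phi
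  = w^2 + pw + q$. Multiplying by a power of $\pi$ makes $N$ integral,
  with
  \begin{equation}
  \label{eqn:m22}
    \tr N = \pi^m p \quad \text{ and } \quad \det N = \pi^{2m} q
  \end{equation}
  for some $m \ge 0$. If $m = 0$ we are done. Otherwise we show that
  either $F_N$ has level $0$, or $m$ can be lowered by one.

  If $\overline{N} = 0$ we divide $N$ by $\pi$. If not, then
  $\overline{N} = \alpha \beta^T$ by Lemma~\ref{lem:rank1}. Its trace
  $\alpha_1 \beta_1 + \alpha_2 \beta_2$ vanishes and $\alpha_1,
  \alpha_2$ are coprime, so $(\beta_1,\beta_2) = g \cdot
  (-\alpha_2,\alpha_1)$ for some non-zero form $g$. Hence
  \[ \overline{N} = g \begin{pmatrix} -\alpha_1 \alpha_2 & \alpha_1^2 \\
      -\alpha_2^2 & \alpha_1 \alpha_2 \end{pmatrix}
    \quad \text{ and } \quad
    \overline{F}_N = -g \, (\alpha_2 y_1 - \alpha_1 y_2)^2. \]
  If $\alpha$ has degree $1$, then $\alpha_1, \alpha_2$ are
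  independent linear forms and $g$ is constant. So $F_N$ has level $0$
  by Lemma~\ref{lem:square}.

  If $\alpha$ is constant, then after conjugating by an element of
  $\GL_2(\OK)$ the only entry of $N$ not divisible by $\pi$ is
  $n_{12}$. Since $\pi^2$ divides $\det N$, it divides $n_{12}
  n_{21}$, and therefore divides $n_{21}$. The matrix
  \[ \begin{pmatrix} \pi^{-1} n_{11} & n_{12} \\
      \pi^{-2} n_{21} & \pi^{-1} n_{22} \end{pmatrix} \]
  is then integral and conjugate to $\pi^{-1} N$. It
  satisfies~\eqref{eqn:m22} with $m-1$ in place of $m$.
\end{ProofOf}

\section{$3\times3\times3$ Rubik's cubes}
\label{sec:cubes}

We identify a {\em cube} $S = (s_{ijk})$ with the $3 \times 3$ matrix
of linear forms
\[ M(x) = x_1 M_1 + x_2 M_2 + x_3 M_3, \qquad M_i = (s_{ijk})_{j,k}. \]
The group $\GL_3(K)^3$ acts by substitutions in $x$, row operations
and column operations, and its orbits are the {\em $K$-equivalence}
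classes. The invariants of $S$, and the curve $\CC_S$, are those of
the ternary cubic $\phi_S = \det M(x)$. (Slicing $S$ in another
direction gives an isomorphic curve.)

In \cite[Section~3]{FR} the equation $W_S$ and the point $P =
(\xi,\eta)$ are defined by writing $\adj(\lambda M_2 + \mu M_3) M_1 =
\lambda^2 A + \lambda \mu B + \mu^2 C$ and putting
\begin{align*}
  \xi &= -\tr(AC), \qquad \eta = -\tr(CBA), \qquad a_1 = \tr(B), \\
  a_2 &= \tr(AC) + \tr(A) \tr(C) - \tr(\adj(B)), \\
  a_3 &= \tr(ABC) + \tr(CBA) + \tr(AC) \tr(B).
\end{align*}
Again $a_4, a_6 \in \Z[s_{ijk}]$ are determined by $c_4$ and $c_6$.
For non-singular $S$ this gives the Jacobian $E$ of $\CC_S$, the pair
$(E,P)$ depends only on the $K$-equivalence class, and the level is
defined as in~\eqref{eqn:level}.

\begin{thm}
\label{thm:333}
Let $S$ be a non-singular cube, and let $\phi$ be an integral ternary
cubic $K$-equivalent to $\phi_S$. Then $S$ is $K$-equivalent to an
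integral cube that has level $0$ or has discriminant $\Delta(\phi)$.
\end{thm}

The special shape is now
\[ \Omega = \begin{pmatrix} 0 & x_3 & -x_2 \\ -x_3 & 0 & x_1 \\
    x_2 & -x_1 & 0 \end{pmatrix}. \]

\begin{lemma}
\label{lem:skew}
A non-singular integral cube with $\overline{M} = \Omega$ has level $0$.
\end{lemma}

\begin{proof}
  We evaluate the formulae over $\Z$ at $\Omega$, writing $e_{ij}$ for
  the matrix units. We have $\adj(\Omega) = (x_i x_j)$ and $M_1 =
  e_{23} - e_{32}$, so
  \[ A = e_{23}, \qquad B = e_{33} - e_{22}, \qquad C = -e_{32}. \]
  Then $AC = ABC = -e_{22}$, $CBA = e_{33}$ and $\adj(B) = -e_{11}$.
  This gives $a_1 = a_2 = a_3 = 0$ and $(\xi,\eta) = (1,-1)$. Since
  $\det \Omega = 0$ we also have $a_4 = a_6 = 0$. So $P$ reduces to
  the smooth point $(1,-1)$ on $Y^2 = X^3$, and Lemma~\ref{lem:level}
  applies.
\end{proof}

\begin{lemma}
\label{lem:sing}
Let $M$ be a $3 \times 3$ matrix of linear forms in $x_1,x_2,x_3$ over
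$k$, with $\det M = 0$. Then either
\begin{enumerate}
\item row and column operations over $k$ produce an $r \times s$ block
  of zeros with $r + s = 4$, or
\item $M$ is $k$-equivalent to $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
  If $M$ has rank at most $1$, then $M = \alpha \beta^T$ with $\alpha$
  or $\beta$ constant, and we can produce a zero row or column. If $M$
  has rank $2$, then Lemma~\ref{lem:rank1} gives $\adj(M) = \alpha
  \beta^T$, with $M \alpha = 0$, $\beta^T M = 0$ and $\deg \alpha +
  \deg \beta = 2$. The statement is unaffected by transposing $M$, so
  we may suppose $\deg \alpha \le 1$. Multiplying $\alpha$ by $x_1$ if
  it is constant, we may suppose $\deg \alpha = 1$. After column
  operations and a substitution in $x$ (which has no effect on blocks
  of zeros), $\alpha^T$ is one of
  \[ (x_1,0,0), \qquad (x_1,x_2,0), \qquad (x_1,x_2,x_3). \]

  In the first case the first column of $M$ is zero. In the second,
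  each row of $M$ begins with a constant multiple of $(x_2,-x_1)$, so
  row operations produce a $2 \times 2$ block of zeros. In the third,
  each row of $M$ is a linear syzygy of $x_1,x_2,x_3$, and so is a
  $k$-linear combination of the rows of $\Omega$. Thus $M = T \Omega$
  for a constant matrix $T$. If $T$ is singular we can produce a zero
  row, and otherwise (ii) holds.
\end{proof}

\begin{ProofOf}{Theorem~\ref{thm:333}}
  By a substitution in $x$ and rescaling a row, we arrange that $\det
  M = \phi$. Clearing denominators makes $M$ integral, with
  \begin{equation}
  \label{eqn:m333}
    \det M = \pi^m \phi
  \end{equation}
  for some $m \ge 0$. If $m = 0$ we are done. Otherwise we apply
  Lemma~\ref{lem:sing} to $\overline{M}$ and lift the operations to
  $\OK$. In case (ii) the cube has level $0$ by Lemma~\ref{lem:skew}.
  In case (i) we rescale a row by a unit to restore~\eqref{eqn:m333}.
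  We then divide the $r$ rows meeting the block by $\pi$, and multiply
  the $3-s = r-1$ columns missing it by $\pi$. The matrix stays
  integral and $m$ drops by one. Induction on $m$ finishes the proof.
\end{ProofOf}

\section{$2\times2\times2\times2$ hypercubes}
\label{sec:hyper}

A {\em hypercube} is a form
\[ H = \sum H_{ijkl} \, x_i y_j z_k t_l = z^T M(x,y) \, t, \]
linear in each of four pairs of variables. Here $M$ is a $2 \times 2$
matrix of bilinear forms, and {\em $K$-equivalence} is given by the
action of $\GL_2(K)^4$. The determinant $F_{12} = \det M$ is a
$(2,2)$-form in $x$ and $y$. Keeping any two of the four pairs, and
taking the determinant with respect to the other two, gives six
$(2,2)$-forms $F_{ij}$. They share a discriminant $\Delta(H)$. When
this is non-zero they define isomorphic curves, and we put $\CC_H =
\CC_{F_{12}}$.

The level of a non-singular integral hypercube is defined in
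\cite[Section~4]{FR} by~\eqref{eqn:level}, with $\kappa(P)$ replaced
by its maximum over the marked points of the $F_{ij}$. In other words
\begin{equation}
\label{eqn:levelH}
\ell(H) = \min_{i<j} \ell(F_{ij}).
\end{equation}

\begin{thm}
\label{thm:2222}
Let $H$ be a non-singular hypercube, and let $F$ be an integral
$(2,2)$-form $K$-equivalent to $F_{12}$. Then $H$ is $K$-equivalent to
an integral hypercube that has level $0$ or has $F_{12} = F$.
\end{thm}

\begin{proof}
  As for cubes, we may assume that $M$ is integral and $\det M = \pi^m
  F$, and we are done if $m = 0$. Suppose $m \ge 1$, so that
  $\overline{M}$ has rank at most $1$.

  If $\overline{H}$ is divisible by a linear form in $z$ alone or in
  $t$ alone, then an operation in $\SL_2(\OK)$ makes a row or column
  of $M$ divisible by $\pi$. Dividing it by $\pi$ lowers $m$ by one.

  Otherwise $\overline{H} \ne 0$, and Lemma~\ref{lem:rank1} gives
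  $\overline{H} = (z^T \alpha)(\beta^T t)$. Each of the pairs $x$ and
  $y$ occurs in exactly one factor, and by assumption they do not
  occur in the same one. So
  \[ \overline{H} = f(x,z) \, g(y,t) \quad \text{ or } \quad
     \overline{H} = f(x,t) \, g(y,z) \]
  with $f$ and $g$ bilinear. Both are non-degenerate, since a
  degenerate one would be a product of linear forms. Therefore
  $F_{13}$ or $F_{14}$ reduces to $\det(g) f^2$. By
  Lemma~\ref{lem:square} and~\eqref{eqn:levelH}, $H$ has level $0$.
\end{proof}

\section{Minimisation Theorems}
\label{sec:minthm}

The {\em minimal level} of a non-singular model is the least level of
an integral model $K$-equivalent to it. We can now prove
\cite[Theorem~5.1]{FR}.

\begin{thm}[Fisher and Radi\v{c}evi\'{c}]
\label{thm:main}
A non-singular $(2,2)$-form, cube or hypercube $\Phi$ over $K$, whose
curve $\CC_\Phi$ has a $K$-rational point, has minimal level $0$.
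\end{thm}

The remaining ingredient is the corresponding statement for the two
simpler models \cite[Theorem~3.4]{CFS}.

\begin{Proposition}[Cremona, Fisher and Stoll]
\label{prop:23}
Let $\phi$ be a non-singular generalised binary quartic or ternary
cubic with $\CC_\phi(K) \ne \emptyset$, and let $E$ be the Jacobian of
$\CC_\phi$. Then $\phi$ is $K$-equivalent to an integral model with
discriminant $\Delta_E$.
\end{Proposition}

Such a model {\em represents} the pair $(\CC_\phi,[D])$, where $D$ is
a fibre of the map to $\PP^1$ or a line section. By Riemann--Roch,
models representing isomorphic pairs are $K$-equivalent. The two
degrees are linked by projection from a point.

\begin{lemma}
\label{lem:proj}
Let $f_1,f_2,f_3$ be forms in $x_1,x_2$ of degrees $1,2,3$. Then
\[ U = f_1 x_3^2 + f_2 x_3 + f_3 \quad \text{ and } \quad
   V = w^2 + f_2 w + f_1 f_3 \]
have the same discriminant. If it is non-zero, then $w = f_1 x_3$
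identifies $\CC_U$ with $\CC_V$, taking $R = (0:0:1)$ to the point
where $f_1 = 0$ and $w = -f_2$. If $U$ represents $(C,[D])$ then $V$
represents $(C,[D-R])$.
\end{lemma}

\begin{proof}
  The substitution gives $V = f_1 U$, so it is birational, and is an
  isomorphism when both curves are smooth. The map $(x_1:x_2)$ is
  projection from $R$, the tangent at $R$ is $f_1 = 0$, and $w = -f_2
  - f_3/x_3$ on the curve. This proves the geometric statements.

  The equality of discriminants is a polynomial identity over $\Z$, so
  it suffices to check it for general $f_i$ over $\C$. Put $x_2 = 1$.
  The discriminant of $U$, respectively $V$, is that of a Weierstrass
  equation for the curve with invariant differential
  $dx_1/(\partial U/\partial x_3)$, respectively $dx_1/(\partial
  V/\partial w)$; see \cite[Section~5.4]{Fi}. These differentials
  agree, since $2 f_1 x_3 + f_2 = 2w + f_2$.
\end{proof}

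\begin{ProofOf}{Proposition~\ref{prop:23}}
  Using the rational point we identify $\CC_\phi$ with $E$. Let $\phi$
  represent $(E,[D])$.

  If $D$ has degree $2$, then $D \sim 3 \cdot 0_E - R$ for some $R \in
  E(K)$. A minimal Weierstrass equation is an integral ternary cubic
  of discriminant $\Delta_E$ representing $(E,[3 \cdot 0_E])$. We move
  $R$ to $(0:0:1)$ by an element of $\SL_3(\OK)$. The cubic then has
  the form $U$, and $V$ is the required model.

  If $D$ has degree $3$, then by the case just proved $(E,[D - 0_E])$
  is represented by an integral model $w^2 + pw + q$ of discriminant
  $\Delta_E$. Acting by $\SL_2(\OK)$ we may assume that $0_E$ lies
  above $(1:0)$. The roots of $w^2 + p(1,0) w + q(1,0)$ then lie in
  $K$, and hence in $\OK$. By a substitution $w \mapsto w + c x_1^2$
  with $c \in \OK$, we arrange that $q(1,0) = 0$ and that $0_E$ is
  given by the root $-p(1,0)$. The model now has the form $V$ with
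  $f_1 = x_2$ and $R = 0_E$, and $U$ is the required model.
\end{ProofOf}

\begin{ProofOf}{Theorem~\ref{thm:main}}
  Let $\Phi$ be a $(2,2)$-form or a cube. By
  Proposition~\ref{prop:23}, $\phi_\Phi$ is $K$-equivalent to an
  integral model of discriminant $\Delta_E$. By Theorem~\ref{thm:22}
  or~\ref{thm:333}, $\Phi$ is $K$-equivalent to an integral model
  $\Phi'$ that has level $0$ or has discriminant $\Delta_E$. In the
  second case~\eqref{eqn:level} gives $\kappa(P) + \ell(\Phi') = 0$.
  Both terms are non-negative, so again $\ell(\Phi') = 0$.

  Let $\Phi$ be a hypercube. We have just shown that $F_{12}$ is
  $K$-equivalent to an integral form $F$ of level $0$. We apply
  Theorem~\ref{thm:2222} with this $F$. By~\eqref{eqn:levelH}, either
  outcome is a hypercube of level $0$.
\end{ProofOf}

The same reasoning applies when there is no rational point.

\begin{Corollary}
\label{cor:formula}
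Let $\Phi$ be a non-singular $(2,2)$-form, cube or hypercube, and let
$\phi$ be its generalised binary quartic or ternary cubic (for a
hypercube, that of $F_{12}$). Let $v(\Delta_E) + 12 \lambda$ be the
least valuation of the discriminant of an integral model
$K$-equivalent to $\phi$, and let $\kappa$ be the largest value of
$\kappa(P)$ at a marked point. Then $\Phi$ has minimal level
$\max(\lambda - \kappa, 0)$.
\end{Corollary}

\begin{proof}
  An integral model of $\Phi$ of level $\ell \ge 0$ gives an integral
  model of $\phi$ with the same discriminant, so $\kappa + \ell \ge
  \lambda$. Conversely, starting from a model of $\phi$ that attains
  $\lambda$, Theorem~\ref{thm:22} or~\ref{thm:333} (followed, for
  hypercubes, by Theorem~\ref{thm:2222}) gives an integral model with
  $\ell = 0$ or $\kappa + \ell = \lambda$.
\end{proof}

\begin{Remark}
  The proofs of Theorems~\ref{thm:22}, \ref{thm:333}
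  and~\ref{thm:2222} are constructive. Combined with an algorithm for
  minimising quartics and cubics, such as that in
  \cite[Section~4]{CFS}, they minimise all three types of model. These
  procedures differ from the algorithms of \cite{FR}, which we have
  neither used nor reproved.
\end{Remark}

\end{document}
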